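\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Time fractional equations with arbitrary subordinators]{Heat kernel estimates for time fractional equations with arbitrary subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates for fundamental solutions of time fractional equations on metric measure spaces. Nothing is assumed about the subordinator that defines the time derivative, and the constants do not depend on it. Away from the diagonal, the estimates that Chen, Kim, Kumagai and Wang obtained under weak scaling hold for every subordinator. Near the diagonal they can fail, and the correct estimate involves an $N$-fold convolution of the truncated L\'evy measure. On a $d$-set with walk dimension $\alpha$ one has $N=\lfloor d/\alpha\rfloor$, and this number is optimal. We also treat Dirichlet boundary conditions, and we identify the sharp constant in the exponent for Gaussian spatial kernels.

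\medskip
\noindent\textbf{Keywords:} subordinator; inverse subordinator; good-$\lambda$ inequality; heat kernel estimates; time fractional equation

\medskip
\noindent\textbf{MSC 2020:} 60J35; 60G51; 35R11; 35K08.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X$ be a Markov process on a space $M$, with generator $\sL$ and a jointly measurable transition density $q(t,x,y)$ with respect to a measure $\mu$. Let $S=\{S_r:r\ge0\}$ be a subordinator, independent of $X$ and not identically zero. Thus $\bE e^{-\lambda S_r}=e^{-r\phi(\lambda)}$, where
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu(ds),\qquad b\ge0,\quad \int_{(0,\infty)}(1\wedge s)\,\nu(ds)<\infty .
$$
Put $w(s)=\nu((s,\infty))$ for $s\ge0$, and $E_t=\inf\{r>0:S_r>t\}$ for $t>0$. The random variable $X_{E_t}$ has the density
\begin{equation}\label{e:p}
p(t,x,y):=\bE\,[\,q(E_t,x,y)\,].
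\end{equation}
When $\nu$ is infinite, a theorem of Chen \cite{Chen} identifies $p$ as the fundamental solution of
$$
(b\,\partial_t+\partial_t^w)u=\sL u,\qquad\text{where}\quad
\partial_t^w\psi(t):=\frac{d}{dt}\int_0^t w(t-s)(\psi(s)-\psi(0))\,ds .
$$
We take \eqref{e:p} as the definition of $p$ for every $S$. The choice $\phi(\lambda)=\lambda^\beta$ gives the Caputo derivative of order $\beta$.

Chen, Kim, Kumagai and Wang \cite[Theorems 1.3, 1.6 and 1.8]{CKKW} found two-sided estimates for $p$ when $q$ is of stable-like or sub-Gaussian type, $b=0$, and
\begin{equation}\label{e:ws}
c_1\kappa^{\beta_1}\le\frac{\phi(\kappa\lambda)}{\phi(\lambda)}\le c_2\kappa^{\beta_2},\qquad \lambda>0,\ \kappa\ge1,
\end{equation}
for some $0<\beta_1\le\beta_2<1$. This condition excludes tempered, truncated and ultraslow memory kernels. Cho and Kim \cite{CK} went considerably further, and also allowed Dirichlet boundary conditions. For $b=0$ and infinite $\nu$, they treated small times when $w$ is doubling near $0$. They treated large times when $w$ is doubling near $\infty$, or is bounded by a (stretched) exponential, or has compact support and is bi-Lipschitz near the end of it. They found that the singularity of $p$ on the diagonal has the coefficient $w(t)$, rather than $\phi(t^{-1})$, in the doubling cases, and that it disappears in finitely many steps in the truncated case.

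Among related works, \cite{CKKW2} deals with the Poisson equation, \cite{CKSV} with the law of $S_r$ under scaling conditions on $w$, \cite{DS} with exact asymptotics for the Caputo derivative, and \cite{V} with the Caputo derivative on hyperbolic space. As far as we know, all earlier two-sided estimates for $p$ restrict the subordinator.

In this paper we remove every restriction. The subordinator may have a drift, and $\nu$ may be finite, singular or lacunary. One formula covers all cases and all times, with constants independent of $S$.

The difficulty lies near the diagonal. There $q(r,x,y)$ is large for small $r$, so $p$ is sensitive to the small probabilities $\bP(S_r>t)$. These may drop by many orders of magnitude when $t$ moves slightly. General tail estimates for sums of independent variables, such as those of Hitczenko and Montgomery-Smith \cite{HM}, change the level $t$ by a constant factor, so they do not give matching bounds for $p$. We keep $t$ fixed and change only $r$. Proposition \ref{P:key} shows that $S_r$ can then be replaced by $N$ large jumps and a deterministic term, with an error that can be absorbed after integration in $r$.

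Three functions enter the estimates. The first two are
\begin{equation}\label{e:tauh}
\tau(t):=\frac1{\phi(t^{-1})},\qquad
h(r):=\begin{cases}1/\phi^{-1}(1/r)&\text{if } r\phi(\infty)>1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So $h$ is the inverse of the increasing function $\tau$, extended by zero. For $r>0$, let $\pi_r$ be the probability measure on $[0,\infty)$ given by
$$
\pi_r((s,\infty))=1\wedge \big(r\,w(s)\big),\qquad s\ge0 .
$$
It consists of the rightmost unit of mass of $r\nu$, completed by an atom at $0$ if necessary. The third function is
\begin{equation}\label{e:Q}
Q_N(r,t):=\pi_r^{*N}\big((t-h(r),\infty)\big),\qquad N=0,1,2,\dots,
\end{equation}
where $\pi_r^{*0}=\delta_0$. For $r>\tau(t)$ we have $Q_N(r,t)=1$, while
\begin{equation}\label{e:Q01}
Q_0(r,t)=0,\qquad Q_1(r,t)=1\wedge\big(r\,w(t-h(r))\big)\qquad\text{for } r\le\tau(t).
\end{equation}

\medskip

The notation $f\simeq g$ means $c_1g\le f\le c_2g$, where both sides may be infinite. The notation $f\asymp g\,e^{-k}$ means $c_1g\,e^{-c_2k}\le f\le c_3g\,e^{-c_4k}$. The letters $c,c_1,c_2,\dots$ stand for positive constants, and $c$ may vary between occurrences. Unless we say otherwise, \emph{constants depend only on those in the hypotheses on the space and on $q$, and not on $S$, $t$, $x$ or $y$.}

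\subsection{Special case: spatial generators on $d$-sets}

Let $(M,d)$ be a locally compact separable metric space, and let $\mu$ be a Radon measure with full support. We begin with the case where $\mu(B(x,r))\simeq r^d$ for some $d>0$ and where, for all $t>0$ and $x,y\in M$, either
\begin{equation}\label{e:stable}
q(t,x,y)\simeq t^{-d/\alpha}\wedge\frac{t}{d(x,y)^{d+\alpha}}
\end{equation}
with $\alpha>0$, or
\begin{equation}\label{e:subg}
q(t,x,y)\asymp t^{-d/\alpha}\exp\Big(-\big(d(x,y)^\alpha/t\big)^{1/(\alpha-1)}\Big)
\end{equation}
with $\alpha\ge2$. These are the two alternatives in the dichotomy of Grigor'yan and Kumagai \cite{GK}.

\begin{theorem}\label{T:special}
Assume \eqref{e:stable} or \eqref{e:subg}, and let $N=\lfloor d/\alpha\rfloor$. The following hold for every subordinator.
\begin{itemize}
\item[(i)] If $d(x,y)^\alpha\phi(t^{-1})\le1$, then
\begin{equation}\label{e:special}
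p(t,x,y)\simeq\phi(t^{-1})^{d/\alpha}+\int_{d(x,y)^\alpha}^{1/\phi(t^{-1})}\frac{Q_N(r,t)}{r^{1+d/\alpha}}\,dr .
\end{equation}
\item[(ii)] If $d(x,y)^\alpha\phi(t^{-1})\ge1$, then under \eqref{e:stable},
$$
p(t,x,y)\simeq\frac1{\phi(t^{-1})\,d(x,y)^{d+\alpha}},
$$
and under \eqref{e:subg}, with $\bar\phi_\alpha(\lambda):=\lambda^\alpha/\phi(\lambda)$,
$$
p(t,x,y)\asymp\phi(t^{-1})^{d/\alpha}\exp\Big(-t\,\bar\phi_\alpha^{-1}\big((d(x,y)/t)^\alpha\big)\Big).
$$
\end{itemize}
\end{theorem}

By \eqref{e:Q01}, the integral in \eqref{e:special} vanishes if $d<\alpha$, and it involves no convolution if $d<2\alpha$. For example, take $\sL=\Delta$ on $\R^3$, $b=0$ and $\nu(ds)=s^{-1-\beta}e^{-s}\,ds$ with $0\le\beta<1$. For $t\ge1$ we have $\tau(t)\simeq t$, and splitting the integral at $\tau(1/2)$ and $\tau(t/2)$ gives
$$
p(t,x,y)\simeq t^{-3/2}+\frac{t^{-1-\beta}e^{-t}}{|x-y|},\qquad |x-y|^2\le\tau(t),
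$$
with constants depending on $\beta$.

The theorem also decides exactly when $p$ is finite on the diagonal. For the truncated kernels considered in \cite{CK}, a threshold of this kind was found there.

\begin{corollary}\label{C:diag}
In the setting of Theorem $\ref{T:special}$, suppose that $d\ge\alpha$ and $\nu\ne0$. Let $L\in(0,\infty]$ be the supremum of the support of $\nu$. Then $p(t,x,x)$ is infinite for $t<NL$ and finite for $t>NL$. For $t=NL<\infty$, it is finite if and only if
\begin{equation}\label{e:test}
\int_0^{\tau(L/2)}w(L-h(r))^N\,r^{N-1-d/\alpha}\,dr<\infty .
\end{equation}
\end{corollary}

\begin{remark}\label{R:opt}
Each ingredient of \eqref{e:Q} is needed when $d\ge\alpha$.

(1) \emph{The number $N$ is optimal.} If $L<\infty$ and $(N-1)L<t<NL$, then $p(t,x,x)=\infty$. On the other hand $Q_{N-1}(r,t)=0$ for small $r$, so \eqref{e:special} fails with $Q_{N-1}$ in place of $Q_N$.

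(2) \emph{The shift $h(r)$ cannot be dropped.} If $\nu$ is infinite and has an atom at $L<\infty$, then $p(NL,x,x)=\infty$ by \eqref{e:test}, although $\pi_r^{*N}((NL,\infty))=0$ for all $r$.

(3) \emph{The convolution cannot be avoided.} Suppose that $d/\alpha$ is not an integer and $b=0$, and let $\nu$ be any probability measure on $[1,1+1/N]$. For $r\le1$ we have $h(r)=0$ and $\pi_r=(1-r)\delta_0+r\nu$, and $N-1$ jumps cannot reach the level $N$. Hence, for $N\le t\le N+1$ and $0<d(x,y)\le1/2$,
$$
p(t,x,y)\simeq1+\nu^{*N}((t,\infty))\,d(x,y)^{N\alpha-d}.
$$
So any two-sided estimate valid for all subordinators must determine the tails of such $N$-fold convolutions up to constants.
\end{remark}

\subsection{General case}

Put $V(x,r)=\mu(B(x,r))$, and let $\Phi$ be an increasing homeomorphism of $[0,\infty)$. From now on we assume that there are $0<d_1\le d_2$ and $0<\alpha_1\le\alpha_2$ such that, for all $x\in M$, $r>0$ and $\kappa\ge1$,
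\begin{equation}\label{e:scal}
c_1\kappa^{d_1}\le\frac{V(x,\kappa r)}{V(x,r)}\le c_2\kappa^{d_2},\qquad
c_1\kappa^{\alpha_1}\le\frac{\Phi(\kappa r)}{\Phi(r)}\le c_2\kappa^{\alpha_2}.
\end{equation}

\subsubsection{{\bf Pure jump case}}
Set
$$
q^{(j)}(t,x,y):=\frac1{V(x,\Phi^{-1}(t))}\wedge\frac{t}{V(x,d(x,y))\,\Phi(d(x,y))}.
$$

\begin{theorem}\label{T:jump}
Suppose that $q\simeq q^{(j)}$, and let $N=\lfloor d_2/\alpha_1\rfloor$. The following hold for every subordinator.
\begin{itemize}
\item[(i)] If $\Phi(d(x,y))\phi(t^{-1})\le1$, then
\begin{equation}\label{e:near}
p(t,x,y)\simeq\int_{\Phi(d(x,y))}^\infty\frac{Q_N(r,t)}{V(x,\Phi^{-1}(r))}\,\frac{dr}r .
\end{equation}
\item[(ii)] If $\Phi(d(x,y))\phi(t^{-1})\ge1$, then
\begin{equation}\label{e:offj}
p(t,x,y)\simeq\frac1{\phi(t^{-1})\,V(x,d(x,y))\,\Phi(d(x,y))}.
\end{equation}
\end{itemize}
\end{theorem}

\subsubsection{{\bf Diffusion case}}
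Here we assume $\alpha_1>1$. Let $m(t,z)>0$ satisfy
\begin{equation}\label{e:m}
\frac t{m(t,z)}\simeq\Phi\Big(\frac z{m(t,z)}\Big),\qquad t,z>0,
\end{equation}
let $m(t,0)=0$, and set
$$
q^{(c)}(t,x,y):=\frac1{V(x,\Phi^{-1}(t))}\exp\big(-m(t,d(x,y))\big).
$$
For $t,z>0$, let $n(t,z)$ be the largest solution $n>0$ of
\begin{equation}\label{e:n}
\Phi(z/n)\,\phi(n/t)=1 .
\end{equation}
It exists by Lemma \ref{L:m}. That lemma also shows that it is comparable to the function $n$ of \cite{CKKW}, which is defined with $\simeq$ in place of equality.

\begin{theorem}\label{T:diff}
Suppose that $q\asymp q^{(c)}$, and let $N=\lfloor d_2/\alpha_1\rfloor$. The following hold for every subordinator.
\begin{itemize}
\item[(i)] If $\Phi(d(x,y))\phi(t^{-1})\le1$, then \eqref{e:near} holds.
\item[(ii)] If $\Phi(d(x,y))\phi(t^{-1})\ge1$, then
\begin{equation}\label{e:offc}
p(t,x,y)\asymp\frac1{V(x,\Phi^{-1}(\tau(t)))}\exp\big(-n(t,d(x,y))\big).
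\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The estimates \eqref{e:offj} and \eqref{e:offc} have the same form as in \cite{CKKW}, but \eqref{e:near} does not. Corollary \ref{C:explicit} recovers from \eqref{e:near} the near-diagonal estimate of \cite{CKKW}, and the form found in \cite{CK} for doubling $w$. It also gives the exact range of validity of the former. On a $d$-set, that estimate holds for all $t>0$ if and only if $d<\alpha$ or the upper inequality in \eqref{e:ws} holds with some $\beta_2<1$.
\end{remark}

The constants in the exponent of \eqref{e:offc} are unspecified because the same is true of the hypothesis on $q$. They can be identified under the following stronger hypothesis: for each $\eps\in(0,1)$ there is $C_\eps$ such that, for all $t>0$ and $x,y\in M$,
\begin{equation}\label{e:LY}
\frac{e^{-(1+\eps)d(x,y)^2/(4t)}}{C_\eps V(x,\sqrt t)}\le q(t,x,y)\le\frac{C_\eps e^{-(1-\eps)d(x,y)^2/(4t)}}{V(x,\sqrt t)} .
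\end{equation}
By Li and Yau \cite{LY}, this holds for the Laplacian on a complete non-compact manifold with non-negative Ricci curvature.

\begin{theorem}\label{T:gauss}
Assume \eqref{e:LY}, and put
$$
\Lambda(t,z):=\sup_{\lambda>0}\big(z\sqrt{\phi(\lambda)}-\lambda t\big).
$$
For each $\eps\in(0,1)$ there is $c_\eps>0$ such that, for every subordinator and whenever $d(x,y)^2\phi(t^{-1})\ge1$,
$$
\frac{e^{-(1+\eps)\Lambda(t,d(x,y))}}{c_\eps V(x,\sqrt{\tau(t)})}\le p(t,x,y)\le\frac{c_\eps e^{-(1-\eps)\Lambda(t,d(x,y))}}{V(x,\sqrt{\tau(t)})}.
$$
\end{theorem}

\subsubsection{{\bf Dirichlet boundary conditions}}\label{s:D}
Let $D\subset M$. Fix $R\in(0,\infty]$ such that $\Phi(d(x,y))\le R$ on $D\times D$, and fix $\lambda_0\ge0$. If $R=\infty$, we require $\lambda_0=0$ and read $\lambda_0R$ as $0$. Let $a(r,x,y)>0$ be non-increasing in $r$, and suppose that for some $\eta\ge0$,
\begin{equation}\label{e:a}
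a(r,x,y)\le c\,\kappa^\eta a(\kappa r,x,y),\qquad r>0,\ \kappa\ge1,\ x,y\in D .
\end{equation}
We consider kernels $q$ on $(0,\infty)\times D\times D$ satisfying one of
\begin{align}
q(t,x,y)&\simeq e^{-\lambda_0t}\,a(t\wedge R,x,y)\,q^{(j)}(t\wedge R,x,y),&&\text{with }\eta<2,\label{e:DJ}\\
q(t,x,y)&\asymp e^{-\lambda_0t}\,a(t\wedge R,x,y)\,q^{(c)}(t\wedge R,x,y),&&\text{with }\alpha_1>1.\label{e:DC}
\end{align}
In \eqref{e:DC} the unspecified constants in the exponent multiply $m$ only. These conditions include the classes (J1)--(J4) and (D1)--(D3) of \cite{CK}. For instance, the Dirichlet Laplacian on a bounded $C^{1,1}$ domain in $\R^d$ satisfies \eqref{e:DC} with $\eta=1$, $R=(\operatorname{diam}D)^2$, $\lambda_0$ the first eigenvalue, and
$$
a(r,x,y)=\Big(1\wedge\frac{\operatorname{dist}(x,\partial D)}{\sqrt r}\Big)\Big(1\wedge\frac{\operatorname{dist}(y,\partial D)}{\sqrt r}\Big).
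$$

\begin{theorem}\label{T:D}
Assume \eqref{e:DJ} or \eqref{e:DC}, and let $N=\lfloor\eta+d_2/\alpha_1\rfloor$. The following hold for every subordinator and all $x,y\in D$, with constants that may depend on $\lambda_0R$.
\begin{itemize}
\item[(i)] If $\Phi(d(x,y))\phi(t^{-1})\le1$, then
$$
p(t,x,y)\simeq\frac{a(R,x,y)}{V(x,\Phi^{-1}(R))}\,\bE e^{-\lambda_0E_t}+\int_{\Phi(d(x,y))}^R\frac{a(r,x,y)\,Q_N(r,t)}{V(x,\Phi^{-1}(r))}\,\frac{dr}r,
$$
where the first term is omitted if $R=\infty$.
\item[(ii)] If $\Phi(d(x,y))\phi(t^{-1})\ge1$, then \eqref{e:offj}, respectively \eqref{e:offc}, holds with the right side multiplied by $a(\tau(t),x,y)$.
\end{itemize}
\end{theorem}

The function $\bE e^{-\lambda_0E_t}$ describes the decay of the principal mode. It is a Mittag-Leffler function in the Caputo case. We do not estimate it further; see \cite{CK} for the decay rates in the classes studied there.

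\medskip

Theorems \ref{T:jump} and \ref{T:diff} are the case $D=M$, $a\equiv1$, $\eta=0$, $R=\infty$ of Theorem \ref{T:D}, so we prove them together with it. Section \ref{S:2} contains the estimates for subordinators and the near-diagonal argument common to both cases. Jump processes are treated in Section \ref{S:3} and diffusions in Section \ref{S:4}. The explicit forms, Theorem \ref{T:special} and Corollary \ref{C:diag} are derived at the end of Section \ref{S:4}.

\section{Preliminary estimates}\label{S:2}

\subsection{Bernstein functions and the time scale}

Put
$$
I(s):=b+\int_0^sw(u)\,du=b+\int_{(0,\infty)}(u\wedge s)\,\nu(du).
$$
Since $(1\wedge u)/2\le1-e^{-u}\le1\wedge u$ and $s\,w(s)\le I(s)$, we have
\begin{equation}\label{e:I}
\frac{I(s)}2\le\frac s{\tau(s)}\le I(s),\qquad w(s)\le\frac2{\tau(s)},\qquad s>0 .
\end{equation}
Concavity gives $\phi(\kappa\lambda)\le\kappa\phi(\lambda)$ for $\kappa\ge1$. Therefore
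\begin{equation}\label{e:conc}
\tau(\kappa s)\le\kappa\,\tau(s),\qquad h(\kappa r)\ge\kappa\,h(r),\qquad\kappa\ge1 .
\end{equation}
In particular $h(r)\to0$ as $r\to0$. For $t>0$ we have $0<E_t<\infty$ almost surely, and
\begin{equation}\label{e:inv}
\{E_t<r\}\subset\{S_r>t\}\subset\{E_t\le r\}.
\end{equation}
Hence $\bP(S_r>t)=\bP(E_t\le r)$ for all but countably many $r$.

Part (i) of the next lemma is standard; compare \cite[Proposition III.1]{Be}, \cite[Section 2]{GT} and \cite[Theorem 2.1(a)]{BJK}.

\begin{lemma}\label{L:basic}
Let $t>0$.
\begin{itemize}
\item[(i)] For all $r,\lambda>0$,
$$
\bP(S_r>t)\le\frac{2r}{\tau(t)},\qquad \bP(E_t>r)\le\bP(S_r\le t)\le e^{\lambda t-r\phi(\lambda)}.
$$
In particular, $\bE E_t\le e\,\tau(t)$.
\item[(ii)] Let $n\ge1$ be real and $r_n:=n\,\tau(t/n)$. Then
$$
\bP(E_t>2r_n)\le e^{-n},\qquad\bP(r_n/4\le E_t\le4r_n)\ge\tfrac12\,4^{-n}.
$$
\end{itemize}
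\end{lemma}

\begin{proof}
(i) Apply Markov's inequality to $1-e^{-S_r/t}$ and to $e^{-\lambda S_r}$. For the mean, take $\lambda=1/t$ and integrate in $r$.

(ii) Taking $\lambda=n/t$ in (i), we get $\bP(E_t>\kappa r_n)\le e^{-(\kappa-1)n}$, which contains the first claim. Let $k=\lceil n\rceil\le2n$. By \eqref{e:conc}, $r_n\le k\,\tau(t/k)$. By (i), an increment of $S$ over an interval of length $\tau(t/k)/4$ is at most $t/k$ with probability at least $1/2$. Using $k$ consecutive increments, we obtain
$$
\bP(E_t\ge r_n/4)\ge\bP(S_{r_n/4}\le t)\ge2^{-k}\ge4^{-n}.
$$
It remains to subtract $\bP(E_t>4r_n)\le e^{-3n}\le\frac12\,4^{-n}$.
\end{proof}

\subsection{Estimates for an arbitrary subordinator}

The next proposition is the main tool of the paper. Its second part is a good-$\lambda$ inequality in the sense of Burkholder and Gundy \cite{BG}. The proof uses the series representation of Ferguson and Klass \cite{FK}. Note that the level $t$ is the same in every term.

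\begin{proposition}\label{P:key}
For every subordinator, every integer $N\ge0$, all $r,t>0$ and all $0<\theta\le1/(2e)$,
\begin{align}
Q_N(r,t)&\le2^{N+1}\,\bP(S_{(N+2)r}>t),\label{e:key1}\\
\bP(S_{\theta r}>t)&\le Q_N(2r,t)+2(e\theta)^{N+1}\,\bP(S_r>t).\label{e:key2}
\end{align}
\end{proposition}

\begin{proof}
{\bf (1)} For $s\ge0$, the event $\{S_r>s\}$ occurs if $S$ has a jump larger than $s$ by time $r$. Hence
$$
\bP(S_r>s)\ge1-e^{-rw(s)}\ge\tfrac12\,\pi_r((s,\infty)).
$$
The inequality between the outer terms is trivial for $s<0$. If $h(r)>0$, then Lemma \ref{L:basic}(i) with $\lambda=1/h(r)$ gives $\bP(S_{2r}\le h(r))\le e^{-1}$. So, whether or not $h(r)>0$,
$$
\bP(S_{2r}>s)\ge\tfrac12\,\mathbf 1_{\{h(r)>s\}},\qquad s\in\R .
$$
Write $S_{(N+2)r}$ as a sum of $N$ independent copies of $S_r$ and an independent copy of $S_{2r}$. Replace the summands one at a time by independent variables with law $\pi_r$ and by the constant $h(r)$, respectively. Conditioning on the other summands shows that each replacement at most doubles the probability of exceeding $t$. This proves \eqref{e:key1}.

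{\bf (2)} For $u>0$ let $g(u):=\inf\{s\ge0:w(s)\le u\}$. This function is finite and non-increasing. As $w$ is right continuous,
\begin{equation}\label{e:g}
g(u)>s\iff w(s)>u,\qquad s\ge0,\ u>0 .
\end{equation}
For a sequence $\mathbf v=(v_1,v_2,\dots)$ of positive numbers, set
$$
Z_r(\mathbf v):=br+\sum_{k=1}^\infty g\Big(\frac{v_1+\dots+v_k}r\Big).
$$
Let $\boldsymbol\xi=(\xi_1,\xi_2,\dots)$ be independent exponential variables with mean $1$, and let $\Gamma_k=\xi_1+\dots+\xi_k$. By \eqref{e:g}, the non-zero terms among the $g(\Gamma_k/r)$ form a Poisson point process with intensity $r\nu$. Thus $Z_r(\boldsymbol\xi)$ has the law of $S_r$, for each $r>0$. Also by \eqref{e:g}, $g(U/r)$ has law $\pi_r$ when $U$ is uniform on $(0,1)$.

We claim that
\begin{equation}\label{e:det}
br+\sum_{k=1}^\infty g(k/r)\le h(2r).
\end{equation}
If $h(2r)=0$, then $b=0$ and $w(0)=\phi(\infty)\le1/(2r)$, so the left side vanishes. Otherwise let $s=h(2r)$, so that $\tau(s)=2r$. By \eqref{e:I}, $w(s)\le1/r$, and so $g(k/r)\le s$ for all $k\ge1$. The left side of \eqref{e:det} is therefore at most
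$$
br+\int_0^\infty\big(g(u/r)\wedge s\big)\,du=rI(s)\le\frac{2rs}{\tau(s)}=s,
$$
as claimed.

{\bf (3)} Let $A:=\{\Gamma_k>\theta k\text{ for all }k>N\}$. On $A$ we have $\Gamma_k/\theta\ge\Gamma_k/\Gamma_{N+1}$ for $k\le N$, and $\Gamma_k/\theta\ge k$ for $k>N$. By \eqref{e:det},
$$
Z_{\theta r}(\boldsymbol\xi)\le\sum_{k=1}^Ng\Big(\frac{\Gamma_k/\Gamma_{N+1}}r\Big)+h(2r)\qquad\text{on }A .
$$
The vector $(\Gamma_k/\Gamma_{N+1})_{k\le N}$ is distributed as the order statistics of $N$ independent uniform variables. So, under $\bP$, the sum on the right has law $\pi_r^{*N}$. Since $\pi_{2r}$ stochastically dominates $\pi_r$,
\begin{equation}\label{e:good}
\bP\big(\{Z_{\theta r}(\boldsymbol\xi)>t\}\cap A\big)\le Q_N(2r,t).
\end{equation}

{\bf (4)} Fix $k>N$, and let
$$
\boldsymbol\xi':=(\xi_1/\theta,\dots,\xi_k/\theta,\xi_{k+1},\xi_{k+2},\dots).
$$
Then $\xi_i'\le\xi_i/\theta$ for all $i$, and hence $Z_{\theta r}(\boldsymbol\xi)\le Z_r(\boldsymbol\xi')$. With respect to the law of $\boldsymbol\xi$, the law of $\boldsymbol\xi'$ has the density
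$$
\mathbf v\mapsto\theta^k\exp\big((1-\theta)(v_1+\dots+v_k)\big).
$$
This is at most $(e\theta)^k$ on $\{v_1+\dots+v_k\le k\}$. Consequently,
\begin{align*}
\bP\big(Z_{\theta r}(\boldsymbol\xi)>t,\ \Gamma_k\le\theta k\big)
&\le\bP\big(Z_r(\boldsymbol\xi')>t,\ \xi_1'+\dots+\xi_k'\le k\big)\\
&\le(e\theta)^k\,\bP(S_r>t).
\end{align*}
Summing over $k>N$, using $e\theta\le1/2$ and adding \eqref{e:good}, we obtain \eqref{e:key2}.
\end{proof}

The case $N=0$ has the following consequence.

\begin{lemma}\label{L:neg}
Let $0\le\zeta<1$. There is $c=c(\zeta)$ such that, for $0<\rho\le\tau(t)$,
$$
\bE\big[(\rho/E_t)^\zeta;\,E_t\le\rho\big]\le c\,\bP(E_t\le\rho).
$$
\end{lemma}

\begin{proof}
We have $Q_0(\rho,t)=0$. For $u\le1/(4e)$, apply \eqref{e:key2} with $N=0$, $r=\rho/2$ and $\theta=2u$. Together with \eqref{e:inv}, this gives
$$
\bP(E_t<u\rho)\le4eu\,\bP(E_t\le\rho).
$$
The same bound is trivial for $1/(4e)<u\le1$. The expectation in the lemma equals $\bP(E_t\le\rho)+\zeta\int_0^1u^{-\zeta-1}\bP(E_t<u\rho)\,du$, and the claim follows.
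\end{proof}

\subsection{Near-diagonal estimates for $p(t,x,y)$}\label{s:near}

We work in the setting of Subsection \ref{s:D}. Fix $t>0$ and $x,y\in D$. For the rest of the paper we abbreviate
$$
z=d(x,y),\qquad\rho=\Phi(z)\le R,\qquad\tau=\tau(t),\qquad r'=r\wedge R,
$$
and we write $q(r)$, $a(r)$, $V(r)$ for $q(r,x,y)$, $a(r,x,y)$, $V(x,r)$. Set
$$
F(r):=\frac{a(r)}{V(\Phi^{-1}(r))},\qquad F_*(r):=e^{-\lambda_0r}F(r'),\qquad B:=F(R)\,\bE e^{-\lambda_0E_t},
$$
with $F(\infty)=0$. Both $F$ and $F_*$ are non-increasing. By \eqref{e:scal} and \eqref{e:a}, there is $C_0\ge1$ such that
\begin{equation}\label{e:F}
C_0^{-1}\kappa^{d_1/\alpha_2}\le\frac{F(r)}{F(\kappa r)}\le C_0\kappa^\gamma,\qquad r>0,\ \kappa\ge1,
\end{equation}
where $\gamma:=\eta+d_2/\alpha_1$. Let $N=\lfloor\gamma\rfloor$, so that $\gamma<N+1$.

\begin{lemma}\label{L:int}
We have
$$
\bE\,F_*(E_t\vee\rho)\simeq B+\int_\rho^RQ_N(r,t)F(r)\,\frac{dr}r .
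$$
\end{lemma}

\begin{proof}
In this proof $F$ is fixed and $\rho$ is regarded as an arbitrary finite number in $[0,R]$. By monotone convergence we may assume $\rho>0$. Write $G(r)=\bP(S_r>t)$ and $Q(r)=Q_N(r,t)$, and put
$$
J_G:=\int_\rho^RG(r)F(r)\,\frac{dr}r,\qquad J_Q:=\int_\rho^RQ(r)F(r)\,\frac{dr}r .
$$
Both integrals are finite by \eqref{e:F}.

{\bf (1)} For $r\le R$ we have $F(R)+\int_r^RF(u)\,du/u\simeq F(r)$. Indeed, the left side is at most $cF(r)$ by \eqref{e:F}. It is at least $F(2r)\log2$, as one sees by considering $2r\le R$ and $2r>R$ separately. Since $e^{-\lambda_0r}\simeq1$ for $r\le R$, it follows that for all $r>0$,
$$
F_*(r\vee\rho)\simeq e^{-\lambda_0r}F(R)+\int_\rho^R\mathbf 1_{\{r\le u\}}F(u)\,\frac{du}u .
$$
Putting $r=E_t$ and taking expectations, we get $\bE F_*(E_t\vee\rho)\simeq B+J_G$. It remains to show that $B+J_G\simeq B+J_Q$.

{\bf (2)} By \eqref{e:inv}, $G(u)\le e^{\lambda_0u}\,\bE e^{-\lambda_0E_t}$. If $R<\infty$, this and \eqref{e:key1} give
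\begin{equation}\label{e:edge}
G(u)+Q(u)\le c\,\bE e^{-\lambda_0E_t},\qquad u\le(N+2)R .
\end{equation}
Hence, for $H\in\{G,Q\}$ and $1\le\kappa\le N+2$,
\begin{equation}\label{e:dil}
\int_\rho^RH(\kappa r)F(r)\,\frac{dr}r\le c\int_\rho^{\kappa R}H(u)F(u)\,\frac{du}u\le c\,(J_H+B).
\end{equation}
This also holds if $R=\infty$, where \eqref{e:edge} is not needed. By \eqref{e:key1} and \eqref{e:dil}, $J_Q\le c(J_G+B)$.

{\bf (3)} Since $\gamma<N+1$, we can fix $\theta\in(0,1/(2e)]$, depending only on $C_0$ and $\gamma$, such that
$$
2C_0\theta^{-\gamma}(e\theta)^{N+1}\le\tfrac12 .
$$
Then \eqref{e:F}, \eqref{e:key2} and \eqref{e:dil} yield
\begin{align*}
\int_{\theta\rho}^{\theta R}G(u)F(u)\,\frac{du}u
&\le C_0\theta^{-\gamma}\int_\rho^RG(\theta r)F(r)\,\frac{dr}r\\
&\le C_0\theta^{-\gamma}\int_\rho^RQ(2r)F(r)\,\frac{dr}r+\frac{J_G}2
\le c\,(J_Q+B)+\frac{J_G}2 .
\end{align*}
If $R<\infty$, the integral of $G(u)F(u)/u$ over $[\theta R,R]$ is at most $cB$, by \eqref{e:edge} and \eqref{e:F}. In either case $J_G\le c(J_Q+B)+J_G/2$. As $J_G<\infty$, we conclude that $J_G\le c(J_Q+B)$.
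\end{proof}

\begin{proposition}\label{P:near}
Suppose that $\rho\le\tau$ and that, for some $0\le\zeta<1$ and all $r>0$,
\begin{equation}\label{e:hyp}
c_1F_*(r)\,\mathbf 1_{\{r\ge\rho/4\}}\le q(r)\le c_2F_*(r\vee\rho)\,\big(1\vee(\rho/r)\big)^\zeta .
\end{equation}
Then
$$
p(t,x,y)\simeq B+\int_\rho^RQ_N(r,t)F(r)\,\frac{dr}r .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:int}, it suffices to show that $p(t,x,y)\simeq\bE F_*(E_t\vee\rho)$. This is immediate if $\rho=0$, so let $\rho>0$. The upper bound follows from \eqref{e:hyp} and Lemma \ref{L:neg}.

For the lower bound put $\sigma=\rho/4$. Lemma \ref{L:basic}(i) gives $\bP(S_\sigma\le t)\ge1/2$. By \eqref{e:inv} and the independence of increments,
$$
\bP(\sigma\le E_t\le2\sigma)\ge\bP(S_\sigma\le t)\,\bP(S_{2\sigma}-S_\sigma>t)\ge\tfrac12\,\bP(E_t<\sigma).
$$
Since $F_*\ge F_*(\rho)$ on $[\sigma,2\sigma]$, it follows that
\begin{align*}
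\bE F_*(E_t\vee\rho)&\le F_*(\rho)\,\bP(E_t<\sigma)+\bE[F_*(E_t);E_t\ge\sigma]\\
&\le3\,\bE[F_*(E_t);E_t\ge\sigma]\le3c_1^{-1}p(t,x,y).\qedhere
\end{align*}
\end{proof}

\section{Non-local spatial motions}\label{S:3}

\begin{proof}[Proof of Theorem $\ref{T:jump}$, and of Theorem $\ref{T:D}$ under \eqref{e:DJ}]
In the notation of Subsection \ref{s:near}, the hypothesis reads
\begin{equation}\label{e:qj}
q(r)\simeq e^{-\lambda_0r}a(r')\Big(\frac1{V(\Phi^{-1}(r'))}\wedge\frac{r'}{\rho V(z)}\Big).
\end{equation}
Let $\zeta=(\eta-1)\vee0$, which is less than $1$.

\medskip
\noindent{\bf Near-diagonal estimates.} Let $\rho\le\tau$. If $r\ge\rho$, then $r'\ge\rho$, so the minimum in \eqref{e:qj} is its first term and $q(r)\simeq F_*(r)$. If $r\le\rho$, the minimum is its second term, and
$$
q(r)\simeq F_*(\rho)\,\frac{r\,a(r)}{\rho\,a(\rho)} .
$$
By \eqref{e:a}, the right side is at most $cF_*(\rho)(\rho/r)^\zeta$. For $\rho/4\le r\le\rho$ it is at least $F_*(\rho)/4\ge cF_*(r)$. Thus \eqref{e:hyp} holds, and Proposition \ref{P:near} gives part (i).

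\medskip
\noindent{\bf Off-diagonal estimates.} Let $\tau\le\rho$, so that also $\tau\le R$. For $r>\tau$ we have $r'a(r')\le r\,a(\tau)$. For $r\le\tau$, \eqref{e:a} gives $r'a(r')\le c\,\tau a(\tau)(\tau/r)^\zeta$. Hence, by \eqref{e:qj}, Lemma \ref{L:basic}(i) and Lemma \ref{L:neg},
$$
p(t,x,y)\le\frac{c\,a(\tau)}{\rho V(z)}\Big(\bE E_t+\tau\,\bE\big[(\tau/E_t)^\zeta;E_t\le\tau\big]\Big)\le\frac{c\,\tau a(\tau)}{\rho V(z)} .
$$

Now let $\tau/4\le r\le4\tau$. Then $\tau/4\le r'\le4\tau\le4\rho$ and $\lambda_0r\le4\lambda_0R$. So $a(r')\ge c\,a(\tau)$ and
$$
\frac1{V(\Phi^{-1}(r'))}\ge\frac c{V(z)}\ge\frac{c\,\tau}{\rho V(z)} .
$$
Therefore $q(r)\ge c\,\tau a(\tau)/(\rho V(z))$ for such $r$. By Lemma \ref{L:basic}(ii) with $n=1$, $E_t$ lies in $[\tau/4,4\tau]$ with probability at least $1/8$. This gives the lower bound in part (ii).
\end{proof}

\section{Local spatial motions}\label{S:4}

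\subsection{The exponents $m$ and $n$}

Assume $\alpha_1>1$ and $z>0$. Put $\Theta(u):=u\,\Phi(z/u)$ for $u>0$. Then $\Theta(1)=\rho$, and \eqref{e:m} says that $\Theta(m(r,z))\simeq r$. By \eqref{e:scal},
\begin{equation}\label{e:Theta}
c_1\kappa^{\alpha_1-1}\le\frac{\Theta(u)}{\Theta(\kappa u)}\le c_2\kappa^{\alpha_2-1},\qquad u>0,\ \kappa\ge1 .
\end{equation}

\begin{lemma}\label{L:m}
\begin{itemize}
\item[(i)] For all $r,u>0$,
$$
c_1\min_{i=1,2}\Big(\frac{\Theta(u)}r\Big)^{1/(\alpha_i-1)}\le\frac{m(r,z)}u\le c_2\max_{i=1,2}\Big(\frac{\Theta(u)}r\Big)^{1/(\alpha_i-1)}.
$$
\item[(ii)] For each $\delta>0$ there is $c(\delta)$ such that
$$
F(r)\,e^{-\delta m(r,z)}\le c(\delta)\,F(r\vee\sigma),\qquad r>0,\ 0<\sigma\le\rho .
$$
\item[(iii)] Equation \eqref{e:n} has a largest solution $n(t,z)$, and $n(t,z)\ge1$ if $\rho\ge\tau$. Any $n>0$ with $\Phi(z/n)\phi(n/t)\simeq1$ is comparable to $n(t,z)$.
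\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\kappa=m(r,z)/u$, so that $\Theta(u)/r\simeq\Theta(u)/\Theta(\kappa u)$. By \eqref{e:Theta}, up to constants this ratio lies between $\kappa^{\alpha_1-1}$ and $\kappa^{\alpha_2-1}$, both for $\kappa\ge1$ and for $\kappa\le1$. Solving for $\kappa$ gives the claim.

(ii) Only $r\le\sigma$ needs proof. In that case $F(r)\le C_0(\rho/r)^\gamma F(\sigma)$ by \eqref{e:F}, and $m(r,z)\ge c(\rho/r)^{1/(\alpha_2-1)}$ by (i) with $u=1$. The exponential absorbs the power of $\rho/r$.

(iii) The function $H(n)=\Phi(z/n)\phi(n/t)$ is positive and continuous. By \eqref{e:scal} and the concavity of $\phi$,
$$
H(\kappa n)\le c\,\kappa^{1-\alpha_1}H(n),\qquad\kappa\ge1 .
$$
Thus $H(0+)=\infty$ and $H(\infty)=0$, and any two points at which $H\simeq1$ are comparable. Since $H(1)=\rho/\tau$, all the claims follow.
\end{proof}

\subsection{Two-sided estimates for $p(t,x,y)$}

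\begin{proof}[Proof of Theorem $\ref{T:diff}$, and of Theorem $\ref{T:D}$ under \eqref{e:DC}]
The hypothesis reads
\begin{equation}\label{e:qc}
c_1F_*(r)\,e^{-c_2m(r',z)}\le q(r)\le c_3F_*(r)\,e^{-2c_4m(r',z)}.
\end{equation}

\noindent{\bf Near-diagonal estimates.} Let $\rho\le\tau$. If $z=0$, then $q\simeq F_*$. Suppose $z>0$. Since $r'\vee\rho=(r\vee\rho)\wedge R$ and $\lambda_0\rho\le\lambda_0R$, Lemma \ref{L:m}(ii) with $\sigma=\rho$ gives $q(r)\le cF_*(r\vee\rho)$. If $r\ge\rho/4$, then $r'\ge\rho/4$, and so $m(r',z)\le c$ by Lemma \ref{L:m}(i) with $u=1$. In both cases \eqref{e:hyp} holds with $\zeta=0$, and Proposition \ref{P:near} gives part (i).

\medskip
\noindent{\bf Off-diagonal upper bound.} Let $\tau\le\rho$ and $n=n(t,z)\ge1$. By \eqref{e:n}, the number $r_n=n\,\tau(t/n)$ of Lemma \ref{L:basic}(ii) equals $\Theta(n)$. By \eqref{e:qc} and Lemma \ref{L:m}(ii) with $\sigma=\tau$,
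$$
q(r)\le cF(\tau)\,e^{-c_4m(r',z)},\qquad r>0 .
$$
If $r\le2r_n$, then $m(r',z)\ge c_5n$ by Lemma \ref{L:m}(i) with $u=n$. Hence
$$
p(t,x,y)\le cF(\tau)\big(e^{-c_4c_5n}+\bP(E_t>2r_n)\big)\le cF(\tau)\big(e^{-c_4c_5n}+e^{-n}\big).
$$

\medskip
\noindent{\bf Off-diagonal lower bound.} Since $n\ge1$, we have $r_n\le n\tau$. Moreover $r_n=\Theta(n)\le c\rho\le cR$ by \eqref{e:Theta}. So for $r_n/4\le r\le4r_n$,
$$
e^{-\lambda_0r}\ge c\qquad\text{and}\qquad c\,r_n\le r'\le4n\tau .
$$
For such $r$, Lemma \ref{L:m}(i) with $u=n$ gives $m(r',z)\le c_6n$, and \eqref{e:F} gives $F(r')\ge c\,n^{-\gamma}F(\tau)$. By \eqref{e:qc} and Lemma \ref{L:basic}(ii),
$$
p(t,x,y)\ge c\,n^{-\gamma}F(\tau)\,e^{-c_2c_6n}\,4^{-n}\ge cF(\tau)\,e^{-c_7n}.
$$
This completes the proof of part (ii).
\end{proof}

The lower bound in the next proof uses Cram\'er's exponential change of measure, as do the lower tail estimates of Jain and Pruitt \cite{JP}.

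\begin{proof}[Proof of Theorem $\ref{T:gauss}$]
Here $\Phi(s)=s^2$, $m(r,z)=z^2/r$, $F(r)=1/V(\sqrt r)$ and $z^2\ge\tau$. Write $\Lambda=\Lambda(t,z)$. Let $0<\eps\le1/4$; constants may depend on $\eps$.

\medskip
\noindent{\bf Upper bound.} Put $\theta=1-2\eps$. By \eqref{e:LY} and Lemma \ref{L:m}(ii), $q(r)\le cF(\tau)e^{-\theta z^2/(4r)}$. For any $\lambda>0$ we have $z^2/(4r)\ge z\sqrt{\phi(\lambda)}-r\phi(\lambda)$, and so
$$
p(t,x,y)\le cF(\tau)\,e^{-\theta(z\sqrt{\phi(\lambda)}-\lambda t)}\,\bE e^{\theta Y},\qquad Y:=\phi(\lambda)E_t-\lambda t .
$$
Lemma \ref{L:basic}(i) gives $\bP(Y>u)\le e^{-u}$ for $u\ge0$, whence $\bE e^{\theta Y}\le1/(1-\theta)$. Optimizing over $\lambda$, we get $p(t,x,y)\le cF(\tau)e^{-(1-2\eps)\Lambda}$.

\medskip
\noindent{\bf Lower bound.} Put $t_1=(1-\eps)t$ and $\Lambda_1=\Lambda(t_1,z)$. By concavity, $\sqrt{\phi(\lambda)}/\lambda$ tends to $\infty$ at $0$ and to $0$ at $\infty$. So the supremum defining $\Lambda_1$ is attained at some $\lambda\in(0,\infty)$. Set
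$$
r:=\frac z{2\sqrt{\phi(\lambda)}},\qquad A:=r\phi(\lambda)=\frac{z^2}{4r}.
$$
At the maximum we have $r\phi'(\lambda)=t_1$. Since $\lambda\phi'(\lambda)\le\phi(\lambda)$, it follows that $\lambda t_1\le A$. Therefore
\begin{equation}\label{e:Lam}
\Lambda_1=2A-\lambda t_1\ge A,\qquad\Lambda\ge\Lambda_1-\eps\lambda t\ge(1-2\eps)\Lambda_1 .
\end{equation}

Consider the probability measure $\widetilde\bP=e^{A-\lambda S_r}\,\bP$. Under it, $S_r$ has mean $r\phi'(\lambda)=t_1$, and $\lambda S_r$ has variance
$$
r\int_{(0,\infty)}(\lambda s)^2e^{-\lambda s}\,\nu(ds)\le2A,
$$
because $u^2e^{-u}\le2(1-e^{-u})$. The inequalities of Markov and Chebyshev give
$$
\widetilde\bP(S_r\le t)\ge\eps,\qquad\widetilde\bP\big(\lambda S_r<\lambda t_1-2\sqrt{A/\eps}\,\big)\le\eps/2 .
$$
Using $2\sqrt{A/\eps}\le\eps A+\eps^{-2}$, we deduce that
$$
\bP(E_t\ge r)\ge\bP(S_r\le t)\ge\frac\eps2\,e^{\lambda t_1-A-2\sqrt{A/\eps}}\ge c_1e^{\lambda t_1-(1+\eps)A}=:P_0 .
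$$
Note that $P_0\ge c_1e^{-2A}$. Take $\kappa=c_2(1+A)$ with $c_2\ge1$ so large that $e^{1-\kappa}\le P_0/2$. By Lemma \ref{L:basic}(i), $\bP(E_t>\kappa\tau)\le e^{1-\kappa}$, and so $\bP(r\le E_t\le\kappa\tau)\ge P_0/2$. On this event, $q(E_t)\ge c\,\kappa^{-\gamma}F(\tau)e^{-(1+\eps)A}$ by \eqref{e:LY} and \eqref{e:F}. As $\kappa^{-\gamma}\ge c\,e^{-\eps A}$, \eqref{e:Lam} yields
$$
p(t,x,y)\ge cF(\tau)\,e^{-\Lambda_1-3\eps A}\ge cF(\tau)\exp\Big(-\frac{1+3\eps}{1-2\eps}\,\Lambda\Big).
$$
Since $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\subsection{Explicit forms of the near-diagonal estimate}

We now compare \eqref{e:near} with the earlier results.

\begin{corollary}\label{C:explicit}
Assume the hypotheses of Theorem $\ref{T:jump}$ or of Theorem $\ref{T:diff}$. For $\Phi(d(x,y))\le\tau(t)$, put
$$
K(t,x,y):=\int_{\Phi(d(x,y))}^{2\tau(t)}\frac{dr}{V(x,\Phi^{-1}(r))}.
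$$
The following hold in this range, with the convention $0\cdot\infty=0$.
\begin{itemize}
\item[(i)] For every subordinator,
\begin{align*}
p(t,x,y)&\ge c_1\Big(\frac1{V(x,\Phi^{-1}(\tau(t)))}+w(t)\,K(t,x,y)\Big),\\
p(t,x,y)&\le c_2\Big(\frac1{V(x,\Phi^{-1}(\tau(t)))}+w\Big(\frac t{N+1}\Big)K(t,x,y)\Big).
\end{align*}
In particular, the two bounds match on any set of times on which $w(t/(N+1))$ is bounded by a constant multiple of $w(t)$.
\item[(ii)] Consider the near-diagonal estimate of \cite{CKKW},
\begin{equation}\label{e:old}
p(t,x,y)\simeq\phi(t^{-1})\,K(t,x,y),
\end{equation}
with constants that may depend on $S$. Its upper bound always holds. Its lower bound holds if $d_2<\alpha_1$, or if the upper inequality in \eqref{e:ws} holds with some $\beta_2<1$. The latter condition is also necessary for \eqref{e:old} when $\int_0^1dr/V(x,\Phi^{-1}(r))=\infty$ for some $x\in M$.
\end{itemize}
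\end{corollary}

\begin{proof}
We use the notation of Subsection \ref{s:near} with $a\equiv1$, and write $K=K(t,x,y)$.

(i) Since $Q_N(r,t)=1$ for $r>\tau$, the part of the integral in \eqref{e:near} over $(\tau,\infty)$ is comparable to $F(\tau)$.

If $N=0$, then $p(t,x,y)\simeq F(\tau)$ by \eqref{e:Q01}. In this case $\gamma<1$, so $K\le c\,\tau F(\tau)$ by \eqref{e:F}. Hence $w(t)K\le cF(\tau)$ by \eqref{e:I}, and both bounds follow.

Let $N\ge1$. For $r\le2\tau$, \eqref{e:I} gives
$$
Q_N(r,t)\ge1\wedge(r\,w(t))\ge r\,w(t)/4,
$$
which proves the lower bound. If $r\le\tau/(N+1)$, then $h(r)\le t/(N+1)$ by \eqref{e:conc}. A sum of $N$ terms can then exceed $t-h(r)$ only if one of them exceeds $t/(N+1)$. So
$$
Q_N(r,t)\le Nr\,w\big(t/(N+1)\big).
$$
The range $r>\tau/(N+1)$ contributes at most $cF(\tau)$ to \eqref{e:near}. This proves the upper bound.

(ii) We have $K\ge\tau F(2\tau)\ge c\,\tau F(\tau)$. Also $w(t/(N+1))\le2(N+1)/\tau$, by \eqref{e:I} and \eqref{e:conc}. So (i) gives the upper bound in \eqref{e:old}. If $d_2<\alpha_1$, then $K\le c\,\tau F(\tau)$ as above, and the lower bound follows too.

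In the rest of the proof, constants may depend on $S$. Suppose that the upper inequality in \eqref{e:ws} holds with $\beta_2<1$. By \eqref{e:I}, there is $\kappa>1$ such that $I(\kappa t)\ge2I(t)$ for all $t>0$. Then
$$
\kappa t\,w(t)\ge I(\kappa t)-I(t)\ge I(t)\ge t\,\phi(t^{-1}),
$$
and (i) gives the lower bound in \eqref{e:old}.

Conversely, suppose that \eqref{e:old} holds and that the integral diverges at $x$. By \eqref{e:scal}, $\mu(\{x\})=0$, so $x$ is not isolated. As $y\to x$ with $y\ne x$, the finite quantity $K$ tends to $\infty$. Comparing \eqref{e:old} with the upper bound in (i), we get $w(t/(N+1))\ge c/\tau(t)$ for all $t>0$. By \eqref{e:conc} and \eqref{e:I}, there is $\delta\in(0,1)$ with $s\,w(s)\ge\delta I(s)$ for all $s>0$. Since $I'=w$ almost everywhere, integration gives $I(\kappa s)\ge\kappa^\delta I(s)$ for $\kappa\ge1$. By \eqref{e:I}, this implies $\phi(\kappa\lambda)\le2\kappa^{1-\delta}\phi(\lambda)$.
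\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:special}$]
Apply Theorems \ref{T:jump} and \ref{T:diff} with $\Phi(r)=r^\alpha$, $d_1=d_2=d$ and $\alpha_1=\alpha_2=\alpha$. In the diffusion case take $m(t,z)=(z^\alpha/t)^{1/(\alpha-1)}$. The part of the integral in \eqref{e:near} over $(\tau(t),\infty)$ is comparable to $\phi(t^{-1})^{d/\alpha}$, which gives (i). Equation \eqref{e:n} becomes $\bar\phi_\alpha(n/t)=(z/t)^\alpha$, and $\bar\phi_\alpha$ is strictly increasing for $\alpha>1$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C:diag}$]
By \eqref{e:special}, $p(t,x,x)$ is finite if and only if $Q_N(r,t)\,r^{-1-d/\alpha}$ is integrable near $r=0$.

If $t<NL$, choose $s\in(t/N,L)$. Then $w(s)>0$ and $Q_N(r,t)\ge(1\wedge(r\,w(s)))^N$. The integral diverges because $N\le d/\alpha$.

If $t>NL$, then $Q_N(r,t)=0$ for small $r$, since $\pi_r$ is carried by $[0,L]$ and $h(r)\to0$.

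Finally, let $t=NL<\infty$ and $r\le\tau(L/2)$. If the sum of $N$ numbers in $[0,L]$ exceeds $NL-h(r)$, then each of them exceeds $L-h(r)$. Conversely, the sum does exceed $NL-h(r)$ if each of them exceeds $L-h(r)/N$. Since $h(r/N)\le h(r)/N$ by \eqref{e:conc},
$$
\Big(1\wedge\big(r\,w(L-h(r/N))\big)\Big)^N\le Q_N(r,NL)\le\big(r\,w(L-h(r))\big)^N .
$$
As $w(L/2)<\infty$, the truncation at $1$ is inactive for small $r$. After the substitution $r\mapsto Nr$ in the lower bound, both sides lead to the test \eqref{e:test}.
\end{proof}

\end{document}
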